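\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,fullpage}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\sA}{\mathsf A}
\newcommand{\dd}{\,{\rm d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Limit theorems for multicast and shortest path trees]{Limit theorems for multicast and shortest path trees: a phase transition in dimension six}
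\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Give the edges of the complete graph independent lengths distributed as $E^{1/d}$, with $E$ exponential. The union of the shortest paths from a source to $k$ receivers is called the multicast tree. For $d=1$ its number of edges has a Lah distribution, which is known to be asymptotically normal. We find the fluctuations of the number of edges and of the total length for every real $d\ge1$, with $k$ tending to infinity at an arbitrary speed. They are Gaussian for $d\le 6$. For $d>6$ they contain a non-Gaussian term of order $k^{\cos(2\pi/d)}$ which oscillates with $\log k$. In particular, the total length of the shortest path tree is asymptotically normal if and only if $d\le6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Multicast trees}
Shortest path trees are basic objects of first-passage percolation, and they link it with branching processes, random recursive trees and Stirling numbers. They also model multicast routing, in which a message crosses each edge of a union of shortest paths only once~\cite{CS}. We study them in the mean-field model of distance of dimension $d$, see~\cite{AS,BH}. Fix a real $d\ge1$ and put $h(t)=t^{d-1}\1[t>0]/\Gamma(d)$.

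\begin{definition}
Give the edges of the complete graph on $\{0,\dots,n-1\}$ independent lengths with hazard rate $h/n$. The \emph{multicast tree} is the union of the shortest paths from the root $0$ to the \emph{receivers} $1,\dots,k$. Its \emph{cost} $\cC_{n,k}$ is the sum of $g(\text{length})$ over its edges. We consider the \emph{size}, for which $g\equiv1$, and the \emph{weight}, for which $g(x)=x$.
\end{definition}

For $k=n-1$ this is the whole shortest path tree. If $d=1$, the lengths are exponential and the shortest path tree is a random recursive tree. Van der Hofstad, Hooghiemstra and Van Mieghem~\cite{HHM1} used this to compute the distribution of the size and the mean of the weight, and conjectured that the size is asymptotically normal. They proved a central limit theorem for the weight when $k=n-1$ in~\cite{HHM2}. Iksanov, Kabluchko, Marynych and Wachtel~\cite{IKMW} placed the size in the family of $(r,s)$-Lah distributions and proved the conjecture. All these arguments depend on the lack of memory of the lengths.

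For a single receiver, normality does not depend on this property. The number of edges on a shortest path is asymptotically normal for every $d$~\cite{BH}, and also for general lengths on sparse random graphs~\cite{BHH}. One is led to ask whether the normality of multicast trees is equally universal. We know of no earlier limit law for $d>1$ and $k\to\infty$. We shall see that the answer is positive up to dimension six and negative beyond it.

\subsection{A branching process and three types of fluctuations}
Let $Z(s)$ count the births up to time $s$ in a Crump--Mode--Jagers process with one ancestor, born at time $0$, and Poisson offspring of intensity $h$. It can be realized as $Z=1+\Pi(h*Z)$ on $[0,\infty)$, where $\Pi$ is a unit Poisson process. The renewal density $r=\sum_{j\ge1}h^{*j}$ has Laplace transform $1/(z^d-1)$. Put
$$
\zeta=e^{2\pi i/d},\qquad \rho=\tfrac12\ \text{ for } d\le6,\qquad \rho=\cos(2\pi/d)\ \text{ for } d\ge6 .
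$$
The asymptotic expansion of Mittag-Leffler functions~\cite{GKMR} gives, for some $\rho'\in(0,\rho)$,
\begin{equation}\label{eq:r}
r(t)=\tfrac1d e^t+\1[d\ge6]\,\tfrac2d\Re(\zeta e^{\zeta t})+O(e^{\rho't}),\qquad t>0.
\end{equation}
The process $\beta=Z-h*Z$ is a martingale with $\E\beta(s)^2=O(e^s)$, so we may define
$$
W_z=z\int_0^\infty e^{-zs}\beta(s)\dd s\quad(\Re z>\tfrac12),\qquad W=W_1,\qquad \Xi=W_\zeta W^{-\zeta}\quad(d>6).
$$
We use the following standard facts~\cite{Ner}. Almost surely $e^{-s}Z(s)\to W/d>0$. Further, $\E W=1$ and $W=\sum_ie^{-x_i}W^{(i)}$, where $(x_i)$ is a Poisson process of intensity $h$ and the $W^{(i)}$ are independent copies of $W$. In particular, $\Var W=1/(2^d-1)$.

Throughout, $k\to\infty$ and $p=k/n$. For the size we also assume $\limsup p<1$. Put $\varkappa=d^{-2}$ for the size and $\varkappa=0$ for the weight. We define functions $M(p)$ and $\sA(p)$ and prove the following about $\cC_{n,k}-nM(p)$.
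\begin{itemize}
\item For $d<6$ it is asymptotically normal with variance $k(\varkappa\log\frac nk+O(1))$ (Theorem~\ref{thm:clt}).
\item For $d=6$ the same holds, with the extra term $\frac13|\sA(p)|^2k\log k$ in the variance.
\item For $d>6$ it is, to leading order, the sum of a normal term and the independent non-Gaussian term $2\Re(\sA(p)k^\zeta\Xi)$, of order $k^\rho$ (Theorem~\ref{thm:osc}).
\end{itemize}
We also show that $\sA$ has only finitely many zeros, that $\sA(0+)\ne0$, and that $\sA(1)\neq0$ for the weight. This yields necessary and sufficient conditions for normality (Corollary~\ref{cor:iff}). The range $d<1$, where $h$ is unbounded, is not treated here.

The mechanism behind the threshold is known for urns and branching processes. There, characteristic roots whose real part exceeds half of the growth rate destroy normality~\cite{Jan,IKM}. Roots of unity and the number six arise in this way for cyclic urns~\cite{MN} and in error bounds for gossip processes~\cite{BRo}. These results do not apply to $\cC_{n,k}$. The receivers are reached after the branching approximation has broken down, and whether an edge is used depends on the whole future of the process. For first-order approximations in the nonlinear phase see~\cite{BRe}. Our constructions use Sellke's thresholds~\cite{Sel} and the soft local times of Popov and Teixeira~\cite{PT}.

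Section~\ref{sec:det} introduces the deterministic profiles of the tree. Section~\ref{sec:rep} constructs the arrival times forwards and the tree backwards in time. Section~\ref{sec:dec} splits the cost into a martingale and a linear statistic. The limit theorems are stated and proved in Section~\ref{sec:lim}.

\subsection{Notation}
Put $\Phi(x)=1-e^{-x}$, $\Theta(x)=x-\Phi(x)$ and $\phi_1\star\phi_2(t)=\int\phi_1(s-t)\phi_2(s)\dd s$. Integrals without limits are over $\R$. The function $h$ is nondecreasing, and ${\rm d}h$ is its Stieltjes measure, a unit atom at $0$ if $d=1$. The gamma density $h_0(x)=e^{-x}h(x)$ has mean and variance $d$. Let
$$
L=\log(1/p),\qquad N(t)=ne^{\min(t,0)},\qquad q(t)=\min(1,k/N(t)),\qquad \ell(t)=2+|t+L|.
$$
Thus $N(-L)=k$, and $q$ depends on $n$ and $k$ only through $p$. Positive constants $c,C$ may change from line to line and never depend on $n,k,p,t$. We write $X\lesssim Y$ for $|X|\le CY$, and $X(t)\prec Y(t)$ for $|X(t)|\le C\ell(t)^CY(t)$. Note that $p(1+L+|t|)^C\prec q(t)$.

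\section{Deterministic profiles}\label{sec:det}

\subsection{Reached vertices and used vertices}
Put $F(t)=1-\E\exp(-e^tW)$, $\Lambda=h*F$, $f=F'$ and $\lambda=\Lambda'$. The equation for $W$ gives
$$
F=\Phi(\Lambda),\qquad f=\lambda e^{-\Lambda},\qquad \lambda=h*f.
$$
Each of $F,f,\Lambda,\lambda$ is at most $e^t$ and equals $e^t+O(e^{2t})$. Since $f\le F$, we have $0\le\lambda'\le\lambda\le\Lambda$. For $t\ge0$ we have $\lambda(t)\asymp(1+t)^{d-1}$. After a time shift, $F(t)$ will be the proportion of vertices reached by time $t$. Ancestral lines will follow the Markov kernel $P$, with dual operator $\cK$:
$$
P(s,{\rm d}t)=\frac{h(s-t)f(t)}{\lambda(s)}\dd t,\qquad \cK\phi=h\star(e^{-\Lambda}\phi),\qquad \int f\phi_1\,\cK\phi_2=\int f\phi_2\,P\phi_1 .
$$
For $s\le0$ the step $x=s-t$ has density $h_0(x)(1+O(e^s))$. For $s\ge0$ we have $P(s,{\rm d}t)\lesssim(1+|t|)^{d-1}f(t)\dd t$. For $\phi\ge0$, Fubini's theorem and the monotonicity of $h$ give
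\begin{equation}\label{eq:flux}
\int_t^\infty f(\phi-\cK\phi)=\int_t^\infty f(s)\phi(s)P(s,(-\infty,t])\dd s\ge F(t)\,\cK\phi(t).
\end{equation}

For $p\in(0,1]$ let $u$ be the solution with values in $[0,1]$ of the Volterra equation
$$
u=1-(1-p)e^{-w},\qquad w=\cK u .
$$
It exists and is unique by Picard iteration on half-lines $[t,\infty)$. Both $u$ and $w$ are nonincreasing. The value $u(t)$ will be the probability that a vertex reached at time $t$ belongs to the multicast tree. Put
$$
\bar g(s)=\int g(s-t)P(s,{\rm d}t),\qquad M(p)=\int fu\bar g .
$$

\begin{lemma}\label{lem:u}
{\rm(a)} We have $w\le p/F$, $u\lesssim q$ and $w,w'\prec q$.

{\rm(b)} We have $\int_{-L}^0fu=pL/d+O(p)$.

{\rm(c)} As $p\to0$, $u(x-L)\to F(-x-\log d)$. For all $p$ and $t\le-L$ we have $u(t)\ge c$ and $w(t)\ge c|t+L|^d$.
\end{lemma}

\begin{proof}
Let $J(t)$ be the left-hand side of~\eqref{eq:flux} with $\phi=u$. Since $u-w=pe^{-w}-\Theta(w)\le p$, we get $Fw\le J\le p$ and $u\lesssim q$. Inserting the last bound in $w=\cK u$ and in $-w'(t)=\int(e^{-\Lambda}u)(t+x)\dd h(x)$ proves (a). The bound $w\le p/F$ also yields
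\begin{equation}\label{eq:J}
|J-p|\le pF+2p^2/F.
\end{equation}
Hence $\int_{-L}^0J=pL+O(p)$. By the middle expression in~\eqref{eq:flux}, this integral is $\int f(s)u(s)\varrho(s)\dd s$, where $\varrho(s)$ is the mean length of the part of $[-L,0]$ covered by a step from $s$. We have $\varrho=0$ below $-L$, $\varrho(s)=d+O(e^s+e^{-c(s+L)})$ on $[-L,0]$, and $\varrho\lesssim1$ above $0$. This proves (b).

Let $U$ be a subsequential limit of the monotone functions $t\mapsto u(-t-L)$ as $p\to0$. By (a) and dominated convergence, $U=\Phi(h*U)$ and $U\lesssim e^t$. With $y=\Theta(h*U)\lesssim e^{2t}$, the function $e^{-t}(U+y+r*y)$ is bounded, continuous and invariant under convolution with $h_0$. By the Choquet--Deny theorem it is a constant $a$, so $U=ae^t+O(e^{2t})$. Further,
$$
J(x-L)/p\ \to\ \int_x^\infty U(-s)\int_{-\infty}^xh(s-t)e^t\dd t\dd s ,
$$
and the right-hand side tends to $ad$ as $x\to\infty$. By~\eqref{eq:J}, $a=1/d$. Now $y_1=|U-F(\cdot-\log d)|$ satisfies $y_1\lesssim e^{2t}$ and $y_1\le h*y_1$. Convolution with $h$ multiplies $e^{2t}$ by $2^{-d}$, so $y_1=0$. Together with $u\ge p$, this gives $u(-L)\ge c$ for all $p$, and the rest of (c) follows.
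\end{proof}

\subsection{The marginal cost}
Run the chain $P$ from $s$, pay $g(x)$ for a step of length $x$, and kill the chain with probability $u(t)$ when it arrives at $t$. The expected total payment $v(s)$ satisfies
\begin{equation}\label{eq:v}
v=\bar g+P((1-u)v).
\end{equation}
Put $\varphi=ve^{-w}$ and
$$
\xi(s,t,m)=g(s-t)+(1-m)\varphi(t)-v(s),\qquad m\in\{0,1\}.
$$
Let $\tau_l(s)$ be the $l$-th moment of $\xi(s,t,m)$ when $t\sim P(s,\cdot)$ and $m$ is an independent Bernoulli variable with mean $p$. Equation~\eqref{eq:v} says that $\tau_1=0$. Put $\theta=1/d$ for the size and $\theta=1$ for the weight.

\begin{lemma}\label{lem:v}
We have $1\le v(s)\lesssim1+(s+L)_+$. For $l=2,4$, each of $v',\varphi',\tau_l,\tau_l'$ is $\lesssim(1+s_+)^C$, and
\begin{equation}\label{eq:tau}
\tau_l(s)=\int(g(x)-\theta x)^lh_0(x)\dd x+O(e^{cs}+e^{-c(s+L)}),\qquad -L\le s\le0 .
\end{equation}
\end{lemma}

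\begin{proof}
We have $v\ge\bar g$, and $\bar g$ equals $1$ or $d\Lambda/\lambda\geq1$. As $h$ is nondecreasing, a step from $s>t$ ends below $t$ with probability at least $F(t)/F(s)$. So the expected number of visits to any unit interval, or to $(0,\infty)$, is bounded. Below $-L$ the killing probability is at least $c$. This gives the upper bound on $v$. It follows that $P(uv^l)(s)\lesssim\min(1,e^{-c(s+L)})$ for $s\le0$ and $P(uv^l)(s)\lesssim1$ for $s\geq0$.

Put $y=v-h_0*v=\bar g-P(uv)+(Pv-h_0*v)$. For fixed $p$, the function $v-d\theta$ decays exponentially at $-\infty$. Hence $v-d\theta=y+r_0*y$, where $r_0(x)=e^{-x}r(x)=1/d+O(e^{-cx})$ for $x>0$. Therefore
\begin{equation}\label{eq:vv}
v(s)-v(t)=\frac1d\int_t^sy+\mathcal Ry(s)-\mathcal Ry(t),
\end{equation}
where $\mathcal R$ is convolution with a signed measure on $[0,\infty)$ with exponential tails. Let $Y=\sup_{s\le s_0}|y(s)|$, where $s_0<0$. Both $P$ and $h_0*$ preserve constants, so~\eqref{eq:vv} gives $|Pv-h_0*v|(s)\le Ce^sY$ for $s\le s_0$. Thus $Y\le C+Ce^{s_0}Y$, and $Y\lesssim1$ for a suitable constant $s_0$. From a point above $s_0$ the chain needs boundedly many steps on average to pass $s_0$. Iterating $v=\bar g-P(uv)+Pv$ up to that time, we obtain
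$$
v(s)-v(t)\lesssim1+s-t+s_+,\qquad t\le s.
$$
Differentiation of~\eqref{eq:v} gives
$$
\lambda(s)v'(s)=\int f(s-x)\dd(gh)(x)+\int f(s-x)\big[((1-u)v)(s-x)-v(s)\big]\dd h(x).
$$
This bounds $v'$, and Lemma~\ref{lem:u} then bounds $\varphi'$. Next,
$$
\xi=[g(s-t)+v(t)-v(s)]-v(t)[1-(1-m)e^{-w(t)}],
$$
and the $l$-th moment of the last term is at most $P(uv^l)$. This bounds $\tau_l$. Differentiating in $s$ with $x=s-t$ fixed, and using $|f'|\le(1+\lambda)f$, bounds $\tau_l'$. Finally, $y(t)=d\theta+O(e^t+e^{-c(t+L)})$ for $t\le s_0$. By~\eqref{eq:vv}, $v(s)-v(s-x)=\theta x+O(e^s+e^{-c(s-x+L)})$ for $s\le s_0$, where we may take $c<1/4$. This implies~\eqref{eq:tau}.
\end{proof}

The integral in~\eqref{eq:tau} vanishes for the weight. For the size and $l=2$ it equals $1/d$. Put
$$
\vartheta=v^2e^{-2w}(e^w-1-w)\prec q^2,\qquad V_1=n\int f\,\big(u\tau_2+(1-p)\vartheta\big).
$$
The two lemmas give
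\begin{equation}\label{eq:V1}
V_1=k(\varkappa L+O(1)),\qquad V_1\ge ck .
\end{equation}
If $p$ is bounded away from $1$, the lower bound comes from the integral of $nf\vartheta$ over $[-L-2,-L-1]$. For the weight and $p\ge1/2$ it holds because $\tau_2(s)$ is at least $p$ times the variance of a step from $s$.

\subsection{The response to a perturbation}
Put
$$
\psi=uv+(gh)\star(e^{-\Lambda}u)-\cK(uv),\qquad \chi=\psi' .
$$
Then $\psi,\chi\prec q$. Let $\omega$ be the solution of the Volterra equation $\omega=\chi+\cK\omega$.

For $d\ge6$ we need a second solution of the equation $y=e^{-\Lambda}(h*y)$, which is satisfied by $f_1:=f$. Solve $y_0=h*(e^{-\Lambda}y_0)-h*(Fe^{\zeta t})$ by its Neumann series. Put $\lambda_\zeta=e^{\zeta t}+y_0$ and $f_\zeta=e^{-\Lambda}\lambda_\zeta$. Then $\lambda_\zeta=h*f_\zeta$ and
\begin{equation}\label{eq:mode}
|\lambda_\zeta(t)-e^{\zeta t}|\le\frac{e^{(1+\rho)t}}{(1+\rho)^d-1}.
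\end{equation}
Define the \emph{amplitude}
$$
\sA(p)=d^{\zeta-1}p^{-\zeta}\int\psi f_\zeta' .
$$
Put $\alpha=-\zeta d^{-\zeta}\sA(p)$ for $d\ge6$, and $\alpha=0$ for $d<6$.

\begin{lemma}\label{lem:omega}
We have $\alpha\lesssim1$, $\omega\prec q$ on $[-L,\infty)$, and
$$
\omega(t)=2\Re\big(\alpha e^{-\zeta(t+L)}\big)+O\big(e^{-\rho'(t+L)}\big),\qquad t\le-L.
$$
\end{lemma}

\begin{proof}
We first check that $\int\chi f=0$. This reflects the invariance of the cost under time shifts. Differentiating $\lambda v=(gh)*f+h*(f(1-u)v)$ and using $u'=(1-u)w'$, we find
$$
\int\psi f'=\int uvf'+\int e^{-\Lambda}u\,[(gh)*f'-v\lambda']=\int u(fv)'-\int w\,(f(1-u)v)'=\int(ufv)'=0 .
$$
Next, apply~\eqref{eq:flux} to the solution of $\phi=|\chi|+\cK\phi$. This gives
$$
F|\omega|\le F|\chi|+\int f|\chi|\lesssim p(1+L+|t|)^C,
$$
which proves the claim for $t\ge0$. Write $\phi^-=\phi\1[t\le0]$ and put $\tilde\chi=\omega^--h\star\omega^-$. This function vanishes for $t>0$. By the last bound,
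\begin{equation}\label{eq:chit}
\tilde\chi(t)=\chi(t)+O\big(p(1+L+|t|)^C\big)\prec q(t),\qquad t\le0.
\end{equation}

Let $z=1$, or $z=\zeta$ if $d\ge6$, and let $e_z(t)=e^{zt}\1[t\le0]$. The function $y=f_z-e_z$ is $O(e^{(1+\Re z)t})$ at $-\infty$. Hence $\int\chi y=\int\omega\,(y-e^{-\Lambda}h*y)$, with absolutely convergent integrals. Since $h*e_z=e_z$ on $(-\infty,0]$, this reads
$$
\int\chi y=-\int_{-\infty}^0\omega Fe_z+\int_0^\infty\omega e^{-\Lambda}(h*e_z)=\int(\tilde\chi-\chi)e_z .
$$
Thus $\int e^{zt}\tilde\chi=\int\chi f_z$. It follows that
\begin{equation}\label{eq:alpha}
\int e^t\tilde\chi(t)\dd t=0,\qquad \alpha=\frac\zeta d\int e^{\zeta(t+L)}\tilde\chi(t)\dd t\lesssim1\quad(d\geq6).
\end{equation}
Now $\omega^-=\tilde\chi+r\star\tilde\chi=\tilde\chi+G\star\tilde\chi$, where
\begin{equation}\label{eq:G}
G(x)=r(x)\1[x>0]-e^x/d .
\end{equation}
Insert~\eqref{eq:r} and~\eqref{eq:chit} to obtain both estimates for $t\le0$.
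\end{proof}

\section{Stochastic representations}\label{sec:rep}
Fix $0<\varepsilon<(1-\rho)/100$, with $\frac12+\varepsilon<\rho$ if $d>6$, and put $\gamma=\rho+\varepsilon$.

\subsection{Representation of the arrival times}
Let $T_i$ be the distance from the root to $i$, and let $m_i=\1[1\le i\le k]$. Put $\nu=\sum_i\delta_{T_i}$ and $\kappa=\sum_im_i\delta_{T_i}$, and write $\nu(t),\kappa(t)$ for their distribution functions. Let
$$
\lambda_n(s)=\frac1n\sum_ih(s-T_i),\qquad \Lambda_n(s)=\int_{-\infty}^s\lambda_n,\qquad \pi_t(s)=\frac{h(s-t)}{n\lambda_n(s)} .
$$
As the ball around the root grows, a reached vertex $i$ captures each unreached vertex at rate $h(s-T_i)/n$. This gives Sellke's description. There are independent unit exponentials $Q_1,\dots,Q_{n-1}$ such that $j$ is reached when $\Lambda_n$ hits $Q_j$. Given all arrival times, the parents in the shortest path tree are independent, and $j$ chooses $i$ with probability $\pi_{ji}=\pi_{T_i}(T_j)$.

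Put $Q_0=0$, $B(0)=B^*(0)=0$ and, for $x>0$,
$$
B(x)=\sum_i\1[Q_i\le x]-n\Phi(x),\qquad B^*(x)=\sum_im_i\1[Q_i\le x]-k\Phi(x).
$$
With probability close to one, uniformly in $n$ and $k$, for a large constant $K$ and all $0<x<y$,
\begin{equation}\label{eq:B}
\begin{aligned}
|B(x)|&\le K(1+nx)^{\frac12+\varepsilon}e^{-x/3},& |B(y)-B(x)|&\le K(1+ny)^\varepsilon(1+n(y-x))^{\frac12},\\
|B^*(x)|&\le K(kx)^{\frac12+\varepsilon}e^{-x/3},& |B^*(y)-B^*(x)|&\le K(1+ky)^\varepsilon(1+k(y-x))^{\frac12}.
\end{aligned}
\end{equation}
Indeed, apply Bernstein's inequality and a union bound at the points where $nx$ or $ne^{-x}$ is an integer, and interpolate by monotonicity. Beyond these points, the sample is unlikely to meet the sets where $nx$ or $ne^{-x}$ is small. The same argument works for $B^*$. From now on constants may depend on $K$.

We shift time so that $\Lambda_n(t_0)=\Lambda(t_0)$, where the constant $t_0<0$ is chosen below. This leaves the tree and its cost unchanged, and makes $T_0<t_0$. Put $D=\nu(\cdot)-nF$ and $D^*=\kappa(\cdot)-kF$. For $t\neq T_0$,
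\begin{equation}\label{eq:D}
D=n(\Phi(\Lambda_n)-\Phi(\Lambda))+B(\Lambda_n),\quad h*D=n(\Lambda_n-\Lambda),\quad D^*-pD=(B^*-pB)(\Lambda_n).
\end{equation}

\begin{lemma}\label{lem:fwd}
For large $n$, on an event whose probability is arbitrarily close to one, \eqref{eq:B} and the following hold.

{\rm(a)} $N(T_0)\asymp1$, $\max_iT_i\lesssim\log n$, and $\nu(t)\asymp N(t)$ for $t\ge T_0$.

{\rm(b)} $D\lesssim N^\gamma e^{-ct_+}$, $D^*\lesssim(pN)^\gamma e^{-ct_+}$ and $\lambda_n/\lambda-1\lesssim N^{\gamma-1}$.

{\rm(c)} $B(\Lambda_n)\lesssim N^{\frac12+\varepsilon}e^{-ct_+}$ and $B^*(\Lambda_n)\lesssim(pN)^{\frac12+\varepsilon}e^{-ct_+}$.

{\rm(d)} For $\Delta\le1$, the oscillations of $D$ and $D^*$ on $[t,t+\Delta]$ are $\prec N^\gamma\Delta^{1/2}+N^\varepsilon$.

Moreover, in a suitable coupling, $N(T_0)\to W/d$ in probability, and almost surely $B(\Lambda_n(T_0+s))\to\beta(s)$ for almost all $s>0$.
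\end{lemma}

\begin{proof}
Assume~\eqref{eq:B}, and put $\|\phi\|=\sup_{t\le t_0}e^{-\gamma(t-T_0)}|\phi(t)|$. We have $D=h*D+E$ with $E=B(\Lambda_n)-n(\Theta(\Lambda_n)-\Theta(\Lambda))$. For $t\le t_0$,
$$
|E|\le|B(\Lambda_n)|+e^{t_0}|h*D|.
$$
Near $-\infty$ we have $D=-ne^t+O(ne^{2t})$ and $E=O(ne^{2t})$. Hence $\|D\|<\infty$ and $D=E+r*E-ne^t$. With $G$ from~\eqref{eq:G}, this can be written on $(-\infty,t_0]$ as
$$
D=D_1+ae^t,\qquad D_1=E+G*(E\1[t\le t_0]),
$$
for some number $a$. Since $\rho<\gamma<1$, the function $|G(x)|e^{-\gamma x}$ is integrable, so $\|D_1\|\le C\|E\|$. The condition $h*D(t_0)=0$ gives $\|ae^t\|\le C\|D_1\|$. These constants do not depend on $t_0$. We can therefore fix $t_0$ so that $\|D\|\le C\|B(\Lambda_n)\|$.

For $t\ge T_0$ we have $1+n\Lambda_n\le(1+N(T_0)+C\|D\|)e^{t-T_0}$. Also $N(T_0)\lesssim\|D\|$, because $D(T_0-)=-nF(T_0)$. By~\eqref{eq:B}, $\|D\|\lesssim(1+\|D\|)^\gamma$. Thus $\|D\|\lesssim1$ and $N(T_0)\lesssim1$.

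By R\'enyi's representation we may assume that the order statistics of $nQ_1,\dots,nQ_{n-1}$ converge almost surely to the points of $\Pi$. By induction, the ordered differences $T_i-T_0$ converge to the birth times of $Z$. This gives the convergence of $B(\Lambda_n(T_0+s))$. In the inequality $\nu(T_0+s)-nF(T_0+s)\lesssim e^{\gamma s}$, let $n\to\infty$ and then $s\to\infty$. We get $N(T_0)\to W/d$ in probability. We add the condition $N(T_0)\ge1/K$ to our event. Then $D\lesssim N^\gamma$ for $t\le t_0$.

For $t\ge t_0$, both $\Lambda$ and $\Lambda_n$ are at least $c(t-t_0)^d$. By~\eqref{eq:B} and~\eqref{eq:D},
$$
D(t)\lesssim e^{-ct}\Big(n^\gamma+\int_{t_0}^t|D|\Big),
$$
and Gronwall's lemma completes the bound on $D$. This bound implies (a) and, through~\eqref{eq:B}, also (c). The rest of (b) follows from~\eqref{eq:D} and from $n(\lambda_n-\lambda)(s)=\int D((s-x)-)\dd h(x)$. For (d), note that $n(\Phi(\Lambda_n)-\Phi(\Lambda))$ has derivative $\prec N^\gamma$, and use the right column of~\eqref{eq:B}.
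\end{proof}

\subsection{Representation of the tree}
Until the end of Section~\ref{sec:dec} we condition on arrival times lying in the event of Lemma~\ref{lem:fwd}. All estimates are uniform over this event. We abbreviate $w_i=w(T_i)$, and likewise for other functions.

Attach to each vertex $i$ an independent unit Poisson process $\Pi_i$ and a clock set to $0$. The clock rings at the points of $\Pi_i$. Examine the vertices $j\ne0$ in decreasing order of $T_j$. Put $X_j=1$ if $j$ is a receiver or its clock has rung, and $X_j=0$ otherwise. If $X_j=1$, run the clock of every earlier vertex $i$ at speed $\pi_{ji}$ until one of them rings. That vertex is the parent of $j$, and the duration of the run is denoted by $\cE_j$. If $X_j=0$, choose the parent and $\cE_j$ using extra randomness.

By the lack of memory, the parents have the correct joint law, and the $\cE_j$ are unit exponentials independent of each other and of the parents. The variable $X_j$ indicates that $j$ belongs to the multicast tree. Put
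$$
A=\sum_{j\ne0}X_j\cE_j\delta_{T_j},\qquad \tilde w(t)=\int\pi_t\dd A,\qquad \bar A=\E A,\qquad \bar w=\E\tilde w .
$$
The function $\tilde w$ is nonincreasing. The clock of $i$ stops at $\tilde w_i$, so $i$ has $S_i=\Pi_i(\tilde w_i)$ children in the multicast tree. Afterwards we run each clock further, if necessary, until it shows $w_i$. In the filtration of this whole procedure, stochastic integrals with respect to different compensated processes $\Pi_i(x)-x$ are orthogonal martingales.

Let $a$ be the measure with density $nfu$, and put $\mu(t)=\min(N(t),k)e^{-ct_+}$. Define $t_*$ by $N(t_*)=k^{1/3}$.

\begin{lemma}\label{lem:bwd}
{\rm(a)} We have $(\bar A+a)(t,t+1]\lesssim\mu(t)$ and $\E S_i(S_i-1)\le\bar w_i^2$. For $t\ge T_0$ we have $\bar w\lesssim k/N$ and $\bar w\prec q$.

{\rm(b)} For $t\ge t_*$ and every interval $I\subset(t,t+1]$,
$$
\|\tilde w(t)-w(t)\|_2\lesssim k^\gamma/N(t),\qquad \E|A(I)-a(I)|\lesssim\min(k^\gamma,\mu(t)).
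$$
\end{lemma}

\begin{proof}
Let $U\phi(j)$ be the expected sum of $\phi(T_i)$ over $j$ and its ancestors $i$. Let $s>t\ge T_0$. As $h$ is nondecreasing, a vertex reached at time $s$ has its parent in $(-\infty,t]$ with probability at least $\nu(t)/\nu(s)$, and also at least $\nu(t)\pi_t(s)$. An ancestral line crosses $t$ at most once. Hence
\begin{equation}\label{eq:U}
U\1_{(t,t+1]}\lesssim1,\qquad U\pi_t\le1/\nu(t).
\end{equation}
Summing over the receivers reached after $t$ gives $\bar A(t,t+1]\lesssim ke^{-ct_+}$ and $\bar w\lesssim k/N$. Since also $\bar A\le\nu$, the bound by $\mu$ follows. For $a$ it follows from $u\lesssim q$. Apart from $O(1)$ early vertices, for which $\pi_t(T_j)\le1$, we have $\lambda_n(T_j)\ge\lambda(T_j)/2$. Integrating $\pi_t$ against $\bar A$ now gives $\bar w\prec q$.

We use the van den Berg--Kesten--Reimer inequality~\cite{Rei}: in a finite product space, two events occur on disjoint sets of coordinates with probability at most the product of their probabilities. Our coordinates are the parents. If $X_j=X_{j'}=1$ and neither vertex is an ancestor of the other, these two events occur disjointly. The same holds for the events that $j$ and $j'$ are children of $i$ in the multicast tree, which gives $\E S_i(S_i-1)\le\bar w_i^2$. Since $X_j$ is independent of the ancestral line of $j$, we also obtain, for $\phi\ge0$,
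$$
\Var\int\phi\dd A\le3\max_jU\phi(j)\int\phi\dd\bar A .
$$
Thus $\Var\tilde w(t)\lesssim k/N(t)^2$ and $\Var A(I)\lesssim k$. It remains to estimate the means.

By optional stopping, $\P[\Pi_i(\tilde w_i)\ne\Pi_i(\bar w_i)]\le\E|\tilde w_i-\bar w_i|$. Also, both $\P[S_i=0]$ and $e^{-\bar w_i}$ lie between $1-\bar w_i$ and $1-\bar w_i+\bar w_i^2/2$. Therefore
$$
\E X_i=1-(1-m_i)e^{-\bar w_i}+z_i,\qquad z_i\lesssim\min(\sqrt k/N_i,\,k^2/N_i^2),\qquad \sum_i|z_i|\lesssim\sqrt k\log k .
$$
Put $A^0=(1-e^{-w})\nu+e^{-w}\kappa$. The atoms of $\bar A$ and $A^0$ at $T_i$ differ by at most $|\bar w_i-w_i|+|z_i|$. Further, $A^0-a=(1-e^{-w})\dd D+e^{-w}\dd D^*$. By Lemma~\ref{lem:fwd}(b),
$$
(A^0-a)(I)\lesssim b(t):=k^\gamma\big(e^{-c|t+L|}+e^{-c|t|}\big),\qquad N^{\gamma-1}\mu\lesssim b .
$$
Replace $\lambda_n$ by $\lambda$ and integrate by parts on unit intervals. For $t\ge t_*$ this gives
$$
\int\pi_t\dd A^0-w(t)\lesssim\int_t^\infty(1+s-t)^{d-1}\frac{b(s)}{N(s)}\dd s\lesssim\frac{b(t)}{N(t)} .
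$$
Consequently $|\bar w-w|(t)\le Cb(t)/N(t)+\sum_j\pi_t(T_j)(|\bar w_j-w_j|+|z_j|)$. Iterating and using~\eqref{eq:U},
$$
|\bar w-w|(t)\lesssim\frac{b(t)}{N(t)}+\sum_{j:T_j>t}\Big(\frac{b_j}{N_j}+|z_j|\Big)U\pi_t(j)\lesssim\frac{k^\gamma}{N(t)} .
$$
Summing the differences of the atoms over $I$ now gives $(\bar A-a)(I)\lesssim k^\gamma$.
\end{proof}

\section{Decomposition of the cost}\label{sec:dec}
The idea is to split $\1[S_i=0]$ into a part linear in $S_i$ and the remainder $R(S_i,w_i)$, where
$$
R(S,w)=\1[S=0]-e^{-w}(1+w-S).
$$
The marginal cost $v$ turns the linear part into a martingale, up to a small drift. The remainder is insensitive, to first order, to the mean of $S_i$. This lets us replace $S_i$ in it by the independent variables $\Pi_i(w_i)$.

Put $\xi_{ji}=\xi(T_j,T_i,m_i)$ and $\tau_{l,n}(s)=\sum_i\pi_{T_i}(s)\xi(s,T_i,m_i)^l$. Let $j^*$ be the parent of $j$, and define
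$$
\cM_1=\sum_{j\ne0}X_j\big(\xi_{jj^*}-\cE_j\tau_{1,n}(T_j)\big),\qquad \cM_2=-\sum_i(1-m_i)v_iR(\Pi_i(w_i),w_i).
$$

\begin{proposition}\label{prop:dec}
We have $\cC_{n,k}=nM(p)+\cM_1+\cM_2+\mathcal L+O_\P(k^{\rho-c})$, where
$$
\mathcal L=-\int\omega\,B(\Lambda_n)\dd t-\int\varphi'\,(B^*-pB)(\Lambda_n)\dd t .
$$
\end{proposition}

\begin{proof}
Call a term negligible if it is $O_\P(k^{\rho-c})$. We divide unit intervals into cells of length $\Delta\asymp k^{-(1-\rho)/10}$.

\emph{Step 1: an identity.} With $X_0=1$ we have $X_i=1-(1-m_i)\1[S_i=0]$ for all $i$. Multiply by $v_i$, sum over $i$ and use the definition of $R$. This gives
\begin{equation}\label{eq:id}
\cC_{n,k}=\cM_1+\int\tau_{1,n}\dd A+\sum_iv_i\big[1-(1-m_i)e^{-w_i}(1+w_i)\big]-\sum_i(1-m_i)v_iR(S_i,w_i)-v_0 ,
\end{equation}
where $v_0\lesssim1$. By duality and~\eqref{eq:v}, $\int fv(1-u)w=\int fu(v-\bar g)$. Hence the third term equals
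\begin{equation}\label{eq:third}
nM(p)+\int\big(v-\varphi(1+w)\big)\dd D+\int\varphi(1+w)\dd D^* .
\end{equation}

\emph{Step 2: the drift.} Since $\tau_1=0$, we have $\tau_{1,n}=H/(n\lambda_n)$ with
$$
H=(gh)*{\rm d}D-v\,(h*{\rm d}D)+h*\big(\varphi\dd(D-D^*)\big).
$$
Integration by parts and Lemma~\ref{lem:fwd} show that $H\prec N^\gamma$, and that the oscillation of $H$ on a cell is $\prec N^\gamma\Delta^{1/2}+N^\varepsilon$. We claim that
$$
\int\tau_{1,n}\dd A-\int\frac{H}{n\lambda}\dd a
$$
is negligible. Below $t_*$ both integrals are $O_\P(k^{1/3}\log^Ck)$, because $\xi_{ji}\lesssim\log k$ there. On $(t,t+1]$ with $t\ge t_*$, replace $\lambda_n$ by $\lambda$, and then replace $H/(n\lambda)$ by a constant on each cell. By Lemma~\ref{lem:bwd}, the expected error is
$$
\prec N^{2\gamma-2}\mu+\big(N^{\gamma-1}\Delta^{1/2}+N^{\varepsilon-1}\big)\mu+\Delta^{-1}N^{\gamma-1}\min(k^\gamma,\mu).
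$$
The sum over these intervals is $\lesssim k^{2\gamma-1}+k^\gamma\Delta^{1/2}+k^\varepsilon+\Delta^{-1}k^{\gamma-(1-\gamma)/3}\log^Ck$. This proves the claim. Now apply Fubini's theorem to $\int H/(n\lambda)\dd a=\int He^{-\Lambda}u$ and add~\eqref{eq:third}. The result is
\begin{equation}\label{eq:lin}
nM(p)+\int\psi\dd D+\int\varphi\dd(D^*-pD).
\end{equation}

\emph{Step 3: the linear term.} By~\eqref{eq:D} and Taylor's formula,
$$
D-e^{-\Lambda}(h*D)=B(\Lambda_n)+O\big(N^{2\gamma}e^{-ct_+}/n\big).
$$
We have $\int\psi\dd D=-\int\chi D=-\int\omega\,(D-e^{-\Lambda}(h*D))$. The integrals converge absolutely, since $\gamma>\rho$. Lemma~\ref{lem:omega} gives $\omega\prec k/N$, so the quadratic error contributes $O(k^{2\gamma-1})$. By~\eqref{eq:D}, the expression~\eqref{eq:lin} is $nM(p)+\mathcal L$ up to a negligible term.

\emph{Step 4: the remainder.} It remains to show that $\sum_i(1-m_i)v_i[R(S_i,w_i)-R(\Pi_i(w_i),w_i)]$ is negligible. Since $|R(S,w)|\lesssim w^2+wS+S(S-1)$, the vertices with $N_i>k^3$ contribute $O_\P(1)$.

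Define $t_1<-L$ by $N(t_1)e^{-w(t_1)}=k^{1/3}$. For $d>1$, Lemma~\ref{lem:u}(c) gives $N(t_1)=k^{1-o(1)}$. For $d=1$ we have $F=e^t/(1+e^t)$ and $e^{-w}=F/(p+(1-p)F)$, so $N(t_1)\asymp k^{2/3}$. In both cases Lemma~\ref{lem:bwd}(b) shows that $\tilde w(t_1)\ge w(t_1)-1$ with probability tending to one. On this event, $S_i=0$ and $T_i\le t_1$ imply $\Pi_i(w(t_1)-1)=0$. Since $w_i,\bar w_i\lesssim\log^Ck$, the vertices with $T_i\le t_1$ contribute $O_\P(k^{1/3}\log^Ck)$.

The remaining arrival times lie in an interval of length $O(\log k)$, on which $\ell\lesssim\log k$. Below we sum only over them and omit powers of $\log k$. Put $\delta_i=\tilde w_i-w_i$ and $y_i(x)=e^{-w_i}-\1[\Pi_i(x-)=0]$. Then
$$
R(S_i,w_i)-R(\Pi_i(w_i),w_i)=\int_{w_i}^{\tilde w_i}y_i(x)\dd(\Pi_i(x)-x)+\int_{w_i}^{\tilde w_i}(y_i(x)-y_i(w_i))\dd x+y_i(w_i)\delta_i .
$$
By orthogonality, the first terms contribute a variable with second moment $\lesssim\sum_i\E|\delta_i|\lesssim k^\gamma$.

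The second term is at most $|\delta_i|$ in absolute value. It vanishes unless the first point of $\Pi_i$ is within $|\delta_i|$ of $w_i$. For every $x>0$ its absolute mean is thus at most $2x^2+\|\delta_i\|_2^2/x$, and so it is $\lesssim\|\delta_i\|_2^{4/3}$. The sum over $i$ is $\lesssim k^\gamma(k^\gamma/N(t_1))^{1/3}$.

For the third terms, the variables $(1-m_i)v_iy_i(w_i)$ are independent and centered. A cell contains $O(N\Delta)$ arrival times, so by Doob's inequality their maximal partial sum in a cell has $L^2$-norm $\lesssim(N\Delta)^{1/2}$. Since $w$ and $\tilde w$ are monotone, the supremum plus the total variation of $\tilde w-w$ on a cell has $L^2$-norm $\lesssim k^\gamma/N+\Delta q$. Apply summation by parts and the Cauchy--Schwarz inequality on each cell. The expected total is $\lesssim k^\gamma(N(t_1)\Delta)^{-1/2}+(k\Delta)^{1/2}$.

By the choice of $\varepsilon$ and $\Delta$, all three contributions are negligible.
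\end{proof}

\begin{proposition}\label{prop:mart}
The conditional law of $(\cM_1+\cM_2)/\sqrt{V_1}$ converges to ${\rm N}(0,1)$.
\end{proposition}

\begin{proof}
We use the martingale central limit theorem~\cite[Chapter VIII]{JS}. It suffices to show that the predictable quadratic variation is $V_1(1+o_\P(1))$, and that the compensator of the sum of the fourth powers of the jumps is $o_\P(V_1^2)$.

For $\cM_1$ these two quantities are $\int\tau_{l,n}\dd A$ with $l=2,4$. The part below $t_*$ is $O_\P(k^{1/3}\log^Ck)$. Above $t_*$, integration by parts gives $\tau_{l,n}-\tau_l\prec N^{\gamma-1}$, which contributes $O_\P(k^\gamma)$. By Lemmas~\ref{lem:v} and~\ref{lem:bwd},
$$
\E\Big|\int_{(t,t+1]}\tau_l\dd(A-a)\Big|\lesssim\min\Big((1+t_+)^Ck^\gamma,\ \mu(t)\sup_{(t,t+1]}\tau_l\Big).
$$
In view of~\eqref{eq:tau}, these bounds sum to $O(k^\gamma(\log^Ck+\varkappa L))=o(V_1)$. Thus $\langle\cM_1\rangle=\int\tau_2\dd a+o_\P(V_1)$, and the fourth-order quantity is $O_\P(V_1)$.

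Put $Y_i(x)=e^x\1[\Pi_i(x)=0]$ and $c_i=(1-m_i)\varphi_i$. Then
$$
\cM_2=\sum_ic_i\int_0^{w_i}(Y_i(x-)-1)\dd(\Pi_i(x)-x),
$$
and the $i$-th integrand is bounded by $v_i$. So $\langle\cM_2\rangle$ is a sum of independent terms bounded by $v_i^2w_i$, with total variance $O(k)$. Its mean is
$$
\sum_i(1-m_i)\vartheta_i=n(1-p)\int f\vartheta+O(k^\gamma).
$$
The fourth-order quantity has mean at most $\sum_iv_i^2\vartheta_i\lesssim k$.

It remains to bound the covariation. Let $x_i$ be the current reading of the clock of $i$. During the run of $j$, the covariation grows at rate $\sum_i\pi_{ji}\xi_{ji}c_i(Y_i(x_i)-1)\1[x_i<w_i]$. We replace this rate by the martingale
$$
U_j=\sum_i\pi_{ji}\xi_{ji}c_i\big(Y_i(\min(x_i,w_i))-1\big).
$$
By the Cauchy--Schwarz inequality, the square of the total error is at most
$$
\langle\cM_1\rangle\sum_ic_i^2(Y_i(w_i)-1)^2(\tilde w_i-w_i)_+ .
$$
The $i$-th summand has mean $\lesssim v_i^2q_i^{1/2}k^\gamma/N_i$ if $T_i>t_*$, and $\lesssim\bar w_i$ otherwise. So the sum is $o_\P(k)$, and the error is $o_\P(V_1)$. Orthogonality and Doob's inequality give
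$$
\E\sup U_j^2\le4\sum_i\pi_{ji}^2\xi_{ji}^2v_i^2w_i\prec q_j/N_j .
$$
Applying the Cauchy--Schwarz inequality on unit intervals, we conclude that
$$
\E\sum_jX_j\cE_j\sup|U_j|\lesssim\int\ell^C(\mu q)^{1/2}\lesssim\sqrt k .\qedhere
$$
\end{proof}

\section{Limit theorems for multicast trees}\label{sec:lim}
Recall that $\cC_{n,k}$ is the size or the weight, that $k\to\infty$, and that $\limsup k/n<1$ in the case of the size. Let $T'$ have density $f$. Put
$$
T=\max(T',-\log n),\qquad \Omega(t)=\int_0^t\omega,\qquad \sigma_{n,k}^2=V_1+n\Var\Omega(T)+k(1-p)\Var\varphi(T).
$$

\begin{theorem}[CLT in dimensions up to six]\label{thm:clt}
Let $1\le d\le6$. Then
$$
\frac{\cC_{n,k}-nM(k/n)}{\sigma_{n,k}}\overset{\rm d}\longrightarrow{\rm N}(0,1).
$$
Moreover, $\sigma_{n,k}^2\ge ck$ and
$$
\sigma_{n,k}^2=k\Big(\varkappa\log\frac nk+\1[d=6]\,\frac{|\sA(k/n)|^2}3\log k+O(1)\Big).
$$
\end{theorem}

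\begin{proof}
By Lemma~\ref{lem:omega}, $\Omega\prec q$ on $[-L,\infty)$ and
$$
\Omega(t)=-2\Re\big(\alpha\zeta^{-1}e^{-\zeta(t+L)}\big)+O(e^{-\rho'(t+L)}),\qquad t\le-L,
$$
where $\rho'<1/2$. The interval $[-\log n,-L]$ has length $\log k$. Hence $n\Var\Omega(T)=2|\alpha|^2k\log k+O(k)$. For $d=6$ we have $|\alpha|^2=|\sA(p)|^2/6$. Lemma~\ref{lem:v} gives $\Var\varphi(T)\lesssim1$. With~\eqref{eq:V1}, this proves the claims on $\sigma_{n,k}$. It also shows that
$$
\epsilon_k:=k^{1/2-c}+|\alpha|\sqrt k=o(\sigma_{n,k}).
$$

By~\eqref{eq:B} and Lemma~\ref{lem:fwd}, for $t\ge-\log n$,
$$
B(\Lambda_n)-B(\Lambda)\lesssim N^{1/3}e^{-ct_+},\qquad B^*(\Lambda_n)-B^*(\Lambda)\lesssim(pN)^{1/3}e^{-ct_+}.
$$
At a price of $O(\epsilon_k)$ we may therefore restrict the integrals in $\mathcal L$ to $t\ge-\log n$, replace $\Lambda_n$ by $\Lambda$, and drop the contribution of the root to $B$. What remains is the centered sum of the independent variables
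$$
\Omega(\hat T_i)+(m_i-p)(\varphi(\hat T_i)-\varphi(0)),\qquad \hat T_i=\max(\Lambda^{-1}(Q_i),-\log n),\quad 1\le i<n.
$$
Since $\sum_{i\ge1}(m_i-p)=p$, its variance is $\sigma_{n,k}^2-V_1+O(\log k)$. The sum of the fourth moments is $\lesssim k+\epsilon_k^2\sigma_{n,k}^2=o(\sigma_{n,k}^4)$, so Lyapunov's theorem applies. This sum is a function of the arrival times, whereas Proposition~\ref{prop:mart} holds conditionally on them. The theorem now follows from Proposition~\ref{prop:dec} on multiplying characteristic functions.
\end{proof}

\begin{example}
Let $d=1$. For the size, $M(p)=p\log(1/p)/(1-p)$, in agreement with the mean of the Lah distribution~\cite{IKMW}. For the weight and $p=1$, one finds $M(1)=\pi^2/6$, $\omega\equiv1$ and $\sigma_{n,n-1}^2\sim4n\sum_{j\ge1}j^{-3}$. This is the central limit theorem of~\cite{HHM2}, which Theorem~\ref{thm:clt} extends to all $k\to\infty$.
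\end{example}

\begin{theorem}[Oscillations in dimensions above six]\label{thm:osc}
Let $d>6$. There are random variables $\Xi_n$ and $G_n$ such that
$$
\cC_{n,k}=nM(k/n)+2\Re\big(\sA(k/n)\,k^\zeta\,\Xi_n\big)+\sqrt{V_1}\,G_n+o_\P(k^\rho),
$$
where $V_1=k(\varkappa\log\frac nk+O(1))$, and $(\Xi_n,G_n)$ converges in distribution to $(\Xi,{\rm N}(0,1))$ with independent components. Moreover,
$$
\P[|\Xi|>x]\le C\exp(-cx^{1/(1-\rho)}),
$$
and $\Re(z\Xi)$ is unbounded for every complex $z\ne0$. Since $1/(1-\rho)>2$, the variable $\Re(z\Xi)$ is neither degenerate nor normal.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:omega} and~\ref{lem:fwd}(c), up to a term $O(k^{\rho-c})$,
$$
\mathcal L=-2\Re\Big[\alpha\Big(\frac k{N(T_0)}\Big)^\zeta\int_0^{-L-T_0}e^{-\zeta s}B(\Lambda_n(T_0+s))\dd s\Big].
$$
The integrand is $\lesssim e^{(1/2+\varepsilon-\rho)s}$. In the coupling of Lemma~\ref{lem:fwd}, the integral thus tends in probability to $W_\zeta/\zeta$, while $N(T_0)\to W/d$. Since $-\alpha d^\zeta/\zeta=\sA(p)$, the expansion follows from Propositions~\ref{prop:dec} and~\ref{prop:mart}.

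For the tail bound, fix $\gamma_0\in(1/2,\rho)$ and $m\ge1$. By Bernstein's inequality on dyadic intervals, with probability at least $1-Ce^{-cm}$,
$$
|1+\Pi(x)-x|\le m(x/m)^{\gamma_0}\qquad\text{for all } x\ge m .
$$
Assume this, and let $J\geq 1$ be a large constant. Shift time so that $h*Z(0)=Jm$, which does not change $\Xi$. Put $Z^-=Z\1[s\le0]$, $Z^+=Z-Z^-$ and
$$
\beta^+=Z^+-h*Z^+=(\beta+h*Z^-)\1[s>0].
$$
The Laplace transform of $Z^--h*Z^-$ vanishes at $1$ and $\zeta$. So we may compute $W$ and $W_\zeta$ with $\beta^+$ in place of $\beta$. For $s>0$,
$$
Jm\le h*Z^-(s)\le CJm(1+s)^{d-1},\qquad h*Z=h*Z^-+r*\beta^+ .
$$
Hence the finite number $X=\sup_{s>0}e^{-s}(h*Z)(s)/(Jm)$ satisfies $X\le C+CX^{\gamma_0}$. It follows that $|\beta(s)|\le CJ^{\gamma_0}me^{\gamma_0s}$ for $s>0$, with $C$ independent of $J$. Thus $W\ge(J-CJ^{\gamma_0})m\ge m$ and $|W_\zeta|\le CJm$. So $|\Xi|\le CJm^{1-\rho}$, which proves the tail bound.

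Finally, return to the original time and condition on the event $Z(1/m)=m$, which has positive probability. We have $W_z=1+\int_{(0,\infty)}e^{-zs}\dd\beta(s)$. So $W$ and $W_\zeta$ have conditional means $m+O(1)$ and conditional variances $O(m)$. Hence $\Xi/m^{1-\zeta}\to1$ in conditional probability as $m\to\infty$. Every angle is a limit point of the arguments of $m^{1-\zeta}$, so $\Re(z\Xi)$ is unbounded.
\end{proof}

The oscillating term is present only if its amplitude does not vanish. We check this next.

\begin{proposition}[The amplitude]\label{prop:amp}
Let $d\ge6$.

{\rm(a)} As $p\to0$, $\sA(p)$ converges to $d^{-1}\Gamma(1-\zeta)\E W^\zeta$ for the size, and to $\zeta^{-1}\Gamma(1-\zeta)\E W^\zeta$ for the weight. These limits are not zero.

{\rm(b)} The function $\sA$ is real-analytic on $(0,1]$ and has finitely many zeros.

{\rm(c)} For the weight, $\sA(1)\ne0$.
\end{proposition}

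\begin{proof}
(a) For $t\le0$ we have $\psi=(uv)^--h\star(uv)^-+(gh)\star u^-+O(p(1+L+|t|)^C)$. When we integrate against $e^{\zeta t}$, the first two terms cancel, because $\zeta^d=1$. By~\eqref{eq:chit}, \eqref{eq:alpha} and integration by parts,
$$
\sA(p)=\zeta d^{\zeta-1}\int e^{-\zeta x}g(x)h(x)\dd x\int_{-\infty}^Le^{\zeta x}u(x-L)\dd x+o(1).
$$
The first integral is $1$ for the size and $d/\zeta$ for the weight. By Lemma~\ref{lem:u}, the second tends to
$$
d^{-\zeta}\int e^{-\zeta t}F(t)\dd t=d^{-\zeta}\zeta^{-1}\Gamma(1-\zeta)\E W^\zeta .
$$
Since $|\zeta-1|\le1$ and $\rho\ge1/2$, Taylor's formula gives $|x^\zeta-1-\zeta(x-1)|\le2(x-1)^2$ for $x>0$. Therefore $|\E W^\zeta-1|\le2\Var W\le2/63$.

(b) Fix $p_0\in(0,1]$, with profile $u_0\ge p_0$. The map $(p,u)\mapsto1-(1-p)e^{-\cK u}$ is analytic near $(p_0,u_0)$ in $\mathbb C\times C_b(\R)$. Its derivative in $u$ is a Volterra operator. Its kernel is bounded by an integrable function of the integration variable, so its spectral radius is zero. By the implicit function theorem, $u$ is analytic in $p$. Also $1-u(t)\lesssim e^{-ct_-}$ for complex $p$ near $p_0$, so the Neumann series for~\eqref{eq:v} converges uniformly there. Thus $v$, $\psi$ and $\sA$ are analytic in $p$. By (a), the zeros cannot accumulate at $0$.

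(c) For $p=1$ we have $u=1$, $v=d\Lambda/\lambda$ and $(gh)*f_\zeta'=d\lambda_\zeta$. This gives $\sA(1)=d^\zeta I$, where
$$
I=\int(1-\Lambda)e^{-\Lambda}\lambda_\zeta\dd t .
$$
Put $x=e^t$. We compare $I$ with $I_0=\int_0^\infty(1-x)e^{-x}x^{\zeta-1}\dd x=(1-\zeta)\Gamma(\zeta)$. By the product formula for the gamma function,
$$
|I_0|=2\sin(\pi/d)\,|\Gamma(1+\zeta)|\ge\frac6d\,\Gamma(\tfrac32)\prod_{j\ge1}\Big(1+\frac{3/4}{j(j+1)}\Big)^{-1/2}\ge\frac6d\,\Gamma(\tfrac32)e^{-3/8}>\frac{3.6}d .
$$
From $f\ge x-x^2\E W^2$ we get $\lambda\ge x-x^2/(2^d-1)\ge x-x^2/63$. Hence $0\le x-\Lambda\le x^2/(2^{d+1}-2)$. It also follows that $\lambda\ge x/(1+x/15)$. For $x\le48$ this is direct, and for larger $x$ it holds because $\lambda$ is nondecreasing and exceeds $15$ at $x=31.5$. Thus $e^{-\Lambda}\le(1+x/15)^{-15}$.

The integrals $I_{(j)}=\int_0^\infty x^j(1+x/15)^{-15}\dd x$, $j=0,1,2,3$, are less than $1.08$, $1.24$, $3.091$ and $12.644$, respectively. We use~\eqref{eq:mode}, the bound $|1-\Lambda|\le\max(1,x)$, and the mean value theorem for the function $(1-x)e^{-x}$. They give
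$$
|I-I_0|\le\frac{I_{(0)}+I_{(2)}}{1.5^d-1}+\frac{2I_{(1)}+3I_{(2)}+I_{(3)}}{2(2^d-1)}\le\frac{4.2}{1.5^d-1}+\frac{12.2}{2^d-1}.
$$
The right-hand side is less than $0.6$ at $d=6$, and its product with $d$ is decreasing. So $|I-I_0|<3.6/d<|I_0|$.
\end{proof}

Call a sequence of random variables asymptotically normal if it converges to ${\rm N}(0,1)$ after some deterministic centering and scaling.

\begin{corollary}[The phase transition]\label{cor:iff}
Let $d\ge1$.

{\rm(a)} The weight of the shortest path tree is asymptotically normal if and only if $d\le6$. Its fluctuations are of order $\sqrt n$ for $d<6$, $\sqrt{n\log n}$ for $d=6$, and $n^{\cos(2\pi/d)}$ for $d>6$.

{\rm(b)} Let $k\to\infty$ and $k/n\to0$. The weight of the multicast tree is asymptotically normal if and only if $d\le6$. Its size is asymptotically normal if and only if $d\le6$ or $k^{2\cos(2\pi/d)-1}=o(\log n)$.

{\rm(c)} Let $d>6$ and $k/n\to p\in(0,1)$. For all but finitely many $p$, neither the size nor the weight is asymptotically normal.
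\end{corollary}

\begin{proof}
The cases of normality, and the orders in (a), follow from Theorems~\ref{thm:clt} and~\ref{thm:osc} and Proposition~\ref{prop:amp}. In every other case, pass to a subsequence along which $\sqrt{V_1}/k^\rho\to a<\infty$ and $2\sA(k/n)k^{\zeta-\rho}\to z\ne0$. Then $k^{-\rho}(\cC_{n,k}-nM(k/n))$ converges in distribution to $\Re(z\Xi)+a\,{\rm N}(0,1)$, with independent summands. This limit is not degenerate, and by Cram\'er's decomposition theorem it is not normal. The theorem on convergence of types excludes every other centering and scaling.
\end{proof}

\begin{remark}
The results also hold, after rescaling, for lengths with any fixed density of the form $cx^{d-1}(1+O(x^b))$ as $x\downarrow0$, where $b>d/2$. An example is the distance from the center of a $d$-dimensional ball to a uniform point in it. Indeed, by Lemma~\ref{lem:fwd}(a) the tree is determined, with probability tending to one, by the rescaled lengths truncated at $\log^2n$. For one truncated length, the squared Hellinger distance between the two models is $o(n^{-2})$. So the total variation distance between the laws of the two trees tends to zero.
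\end{remark}

\end{document}
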